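\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,slashed,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ep}{\epsilon}
\newcommand{\ju}{\langle u\rangle}
\newcommand{\fr}{\mathrm{free}}

\begin{document}

\title[Sharp decay for all small solutions of a weak null system]{Global asymptotics and sharp decay for all small solutions of a weak null wave system}
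\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $-\Box\phi=(\pt\psi)^2$, $-\Box\psi=Q_0(\phi,\phi)$, a model for the Einstein vacuum equations in wave gauge. Dong, Ma, Ma and Yuan found the leading behavior of generic small solutions in a region around the time axis and in a region close to null infinity. We prove two-term asymptotics which hold uniformly in the whole region $t-r\ge2$.

We also determine the decay of every nonzero small solution. At fixed $x$, the pair $(\phi,\psi)$ behaves either like $(t^{-1},t^{-2}\ln t)$ or like $(t^{-3},-t^{-6})$, with strictly positive coefficients. The second behavior does occur, but only for finitely many small multiples of any given datum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
The subject of this article is the semilinear system
\begin{equation}\label{eq:main}
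-\Box\phi=(\pt\psi)^2,\qquad -\Box\psi=Q_0(\phi,\phi)
\end{equation}
in $\R^{1+3}$, where $\Box=-\pt^2+\Delta$ and $Q_0(f,g)=-\pt f\,\pt g+\nabla f\cdot\nabla g$. It satisfies the weak null condition. Dong, Ma, Ma and Yuan \cite{DMMY} studied it as a model for the time-time component and the trace of the metric perturbation in the wave-gauge Einstein equations. We keep their setting. Put
\[
r=|x|,\quad u=t-r,\quad v=t+r,\quad s=\sqrt{uv},\quad \HH_s=\{t=\sqrt{s^2+r^2}\}.
\]
The system is posed in $\MM=\bigcup_{s\ge1}\HH_s$, with real data
\[
D=(\phi_0,\phi_1,\psi_0,\psi_1)=(\phi,\pt\phi,\psi,\pt\psi)|_{\HH_1}
\]
measured in the norms
\[
\|D\|_N=\|\langle x\rangle^{N+2}\partial_x^{\le N+1}(\phi_0,\psi_0)\|_{L^2}+\|\langle x\rangle^{N+2}\partial_x^{\le N}(\phi_1,\psi_1)\|_{L^2},\qquad N\ge6 .
\]
Define
\[
\phi_L=\frac1r\ln\frac vu,\qquad \psi_L=\frac1r\Big(\frac{\ln u}{u}-\frac{\ln v}{v}\Big),\qquad w=\psi+\frac12\phi^2 .
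\]

For small $\|D\|_N$, the main theorem of \cite{DMMY} gives $\phi\approx\cc_1\phi_L$ and $\psi\approx\cc_2\psi_L$ in Region $\mathrm I=\{2r\le u^{1-\delta}\}$. It gives $\phi\approx\cc_3(x/r)\phi_L$ in Region $\mathrm{II}=\{2r\ge\exp(u^\delta)\}$. The relative errors are $O(1/\ln u)$. In Region II it also expands $w$ about its radiation field. The coefficients are shown to be nontrivial for an open and dense set of data.

Two questions remain. The first concerns the zone between I and II, which contains the late part of every ray $r=ct$, $0<c<1$. There only individual spherical harmonic modes are described. The second concerns the solutions outside the generic set. We answer both.

Throughout, $\mathrm d\omega$ is the surface measure on $\Sp$ normalized to have mass one. With $x=r\omega$ and $(u,\omega)$ fixed, let
\begin{equation}\label{eq:limits}
\NN(u,\omega)=\lim_{v\to\infty}r\pt\psi,\quad
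a(u,\omega)=\frac12\int_0^u\NN^2(\sigma,\omega)\dd\sigma,\quad
b(u,\omega)=\lim_{v\to\infty}(r\phi-a\ln v).
\end{equation}
The coefficients of \cite{DMMY} are
\[
\cc_3(\omega)=\frac12\int_0^\infty\NN^2\dd u,\quad \cc_4(\omega)=\int_0^\infty a\NN^2\dd u,\quad
\cc_1=\int_{\Sp}\cc_3\dd\omega,\quad \cc_2=\int_{\Sp}\cc_4\dd\omega .
\]
Since $\NN^2=2\partial_ua$, we have $\cc_4=\cc_3^2$, and hence $\cc_2\ge\cc_1^2$. We need two more constants,
\[
\mathfrak b=\int_{\Sp}\int_0^\infty b\NN^2\dd u\dd\omega,\qquad
\mathfrak d=\int_{\Sp}\int_0^\infty a\NN^3\dd u\dd\omega,
\]
and the profiles
\[
\phi_\star=\int_{\Sp}\frac{2\cc_3(\omega)}{t-x\cdot\omega}\dd\omega,\qquad
\psi_\star=\frac{2}{uv}\Big(\int_{\Sp}\cc_3^2(\omega)\ln\frac{uv}{t-x\cdot\omega}\dd\omega+\mathfrak b\Big)-\frac12\phi_\star^2 .
\]

\begin{theorem}[Asymptotics in the whole region]\label{thm:asymp}
There is $\ep_0>0$ such that, if $\ep:=\|D\|_6\le\ep_0$, then \eqref{eq:main} has a unique solution in $C^5(\MM)$ with data $D$, and the limits \eqref{eq:limits} exist. For all $u\ge2$ and all $r\ge0$,
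\begin{align}
\Big|\phi-\phi_\star+2\mathfrak d\,\frac{\ln^2u}{uv}\Big|&\lesssim\ep\,\frac{\ln u}{u}\,\phi_L,\label{eq:phi}\\
|\psi-\psi_\star|&\lesssim\ep\,\frac{\ln^3u}{u^2v}.\label{eq:psi}
\end{align}
In particular, in the same region,
\begin{equation}\label{eq:leading}
|\phi-\phi_\star|\lesssim\ep\,\frac{\ln^2u}{u}\,\phi_L,\qquad |\psi-\cc_2\psi_L|\lesssim\frac{\ep}{uv}.
\end{equation}
\end{theorem}

Thus the leading term of $\psi$ is spherically symmetric everywhere, up to and including null infinity. The first rate in \eqref{eq:leading} is optimal, because $\mathfrak d\ne0$ for suitable data. This is shown in Section \ref{ss:compare}, where we also recover the asymptotics of \cite[Theorem 1.1]{DMMY}.

\begin{theorem}[Decay of every solution]\label{thm:class}
Let $0<\ep=\|D\|_6\le\ep_0$. Exactly one of the following holds.
\begin{enumerate}
\item \emph{(Radiating case, $\cc_1>0$.)} We have $\cc_2>0$, and $\cc_3(\omega)>0$ for every $\omega\in\Sp$. As $u\to\infty$, uniformly in $x$,
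\[
\phi/\phi_\star\to1,\qquad \psi/\psi_L\to\cc_2 .
\]
\item \emph{(Non-radiating case, $\cc_1=0$.)} The vector
\[
(\mathfrak e,\mathfrak p)=4\int_{\Sp}\int_0^\infty(b\,\partial_ub)^2\,(1,\omega)\dd u\dd\omega
\]
satisfies $\mathfrak e>|\mathfrak p|$. For all $u\ge2$ and $r\ge0$,
\begin{equation}\label{eq:nonrad}
\Big|\phi-\frac{\mathfrak et-\mathfrak p\cdot x}{u^2v^2}\Big|\lesssim\frac{\ep}{u^3v},\qquad
\Big|\psi+\frac{(\mathfrak et-\mathfrak p\cdot x)^2}{2u^4v^4}\Big|\lesssim\frac{\ep^2}{u^5v^2}.
\end{equation}
\end{enumerate}
Consequently, a solution with $\|D\|_6\le\ep_0$ vanishes identically if $\phi(t,x_0)=o(t^{-3})$ or $\psi(t,x_0)=o(t^{-6})$ for a single point $x_0$.
\end{theorem}

One may hope that the second case is empty. This is true in the classical formulation of the small data problem, where the profile is fixed and the amplitude is small. It is false uniformly over a ball of data.

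\begin{theorem}[The exceptional data]\label{thm:exc}
\leavevmode
\begin{enumerate}
\item Let $0<\|D\|_6<\infty$. Only finitely many $\lambda\in\R$ with $\|\lambda D\|_6\le\ep_0$ satisfy $\cc_1(\lambda D)=0$. In particular, $\lambda D$ is radiating for all sufficiently small $\lambda\neq0$. Moreover, for each $N\ge6$ the radiating data are open and dense in $\{\|D\|_N<\ep_0\}$.
\item For every $N\ge6$ and $\eta>0$ there are spherically symmetric non-radiating data with $0<\|D\|_N<\eta$.
\end{enumerate}
\end{theorem}

The last sentence of (i) is the genericity statement of \cite{DMMY}. The data in (ii) decay at an arbitrarily high polynomial rate, but we do not obtain compactly supported ones. Whether those exist is left open.

\subsection{Application to the growth of norms}
Let $\|\cdot\|$ be the $L^2$ norm on $\{x:(t,x)\in\MM\}$, and let $\cc_5=(4\pi\int_{\Sp}\int_0^\infty\NN^4\dd u\dd\omega)^{1/2}$. For compactly supported data and large $t$, it is shown in \cite{DMMY} that $\cc_1t^{1/2}\lesssim\|\phi\|\lesssim\ep t^{1/2}\ln t$ and $\cc_5\ln t\lesssim\|\partial\phi\|\lesssim\ep\ln t$. We obtain exact asymptotics with no support condition.

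\begin{corollary}\label{cor:norms}
If $\ep=\|D\|_6\le\ep_0$, then for $t\ge2$,
\[
\|\phi(t)\|=\|\phi_\star(1,\cdot)\|_{L^2(|x|<1)}\,t^{1/2}+O(\ep\ln t),\qquad
\|\partial\phi(t)\|=\frac{\cc_5}{\sqrt2}\ln t+O(\ep).
\]
\end{corollary}

\subsection{Relevant literature}
The weak null condition is due to Lindblad and Rodnianski \cite{LR03,LR10}. Lindblad \cite{Lin} obtained the asymptotics of the Einstein equations in wave coordinates. He showed that a source $r^{-2}m(u,\omega)$ produces a logarithm at null infinity and an interior profile of the form $\phi_\star$. Lindblad and Schlue \cite{LS23} analyzed such sources, and sources $r^{-3}m(u,\omega)$, in detail. The form of $\phi_\star$, and the representation formula \eqref{eq:ret} below, come from these works.

Late-time tails determined by the radiation field were computed by Dong, Ma, Ma and Yuan \cite{DMMY0} under the null condition, and by Luk and Oh \cite{LO} in a general framework. For scalar quasilinear equations with the weak null condition, Yu \cite{Yu} and Luk, Oh and Yu \cite{LOY} obtained interior asymptotics and rigidity theorems. They fix a compactly supported profile, take a small amplitude, and show that faster decay than expected forces the solution to vanish. Theorem \ref{thm:exc}(i) is an analogue for \eqref{eq:main}, with a different proof. We know of no earlier counterpart of Theorem \ref{thm:class}(ii) or Theorem \ref{thm:exc}(ii) for this system.

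\subsection{Major difficulties and key ideas}
From \cite{DMMY} we take the unknown $w$ (called $\bar\psi$ there), which satisfies
\begin{equation}\label{eq:GF}
-\Box\phi=G:=(\pt\psi)^2,\qquad -\Box w=F:=\phi\,G .
\end{equation}
We also use two of their observations: $r\pt\phi$ is close to $\frac12\NN^2\ln v$, and $\cc_1=0$ improves the decay of $\partial\psi$ in $v$.

The obstacle in the intermediate zone is that all modes of $\phi$ have the same size. We never decompose into modes. Instead we expand $G$ and $F$ at null infinity and insert the expansions into the retarded potential.

When $\cc_1=0$, the function $w$ is the \emph{advanced} potential of $F$, so it is of fifth order in the data. Then $\psi\approx-\phi^2/2$, and the leading part of $G$ is again a square, now built from the radiation field of $\phi$. This gives Theorem \ref{thm:class}. Green's identity for the pair $(\phi,w)$ has a positive leading term, which gives Theorem \ref{thm:exc}(i). For Theorem \ref{thm:exc}(ii), the advanced potential must decay rapidly on $\HH_1$. This is a moment problem, and it is solvable because the leading term $\phi^3(\pt\phi)^2$ of $F$ has no sign.

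On $\HH_1$ each time derivative costs two powers of $\langle x\rangle$. We therefore commute only with homogeneous vector fields, and we prove the basic decay estimates ourselves. No result of \cite{DMMY} is assumed.

\subsection{Organization}
Section \ref{s:pre} contains global existence and upper bounds. Theorems \ref{thm:asymp}, \ref{thm:class} and \ref{thm:exc} are proved in Sections \ref{s:asymp}, \ref{s:class} and \ref{s:exc}. Corollary \ref{cor:norms} is proved in Section \ref{s:norms}.

\section{Preliminaries and upper bounds}\label{s:pre}

\subsection{Notation and conventions}
Let $Z$ denote any of
\[
S=t\pt+x\cdot\nabla,\qquad L_i=x_i\pt+t\partial_i,\qquad \Omega_{ij}=x_i\partial_j-x_j\partial_i,
\]
and put $|f|_k=\sum_{|I|\le k}|Z^If|$. The commutators $[Z,\partial]$ are constant combinations of translations, and $[\Box,Z]\in\{0,2\Box\}$. Also $Z^IQ_0(f,g)$ is a combination of the $Q_0(Z^Jf,Z^Kg)$ with $|J|+|K|\le|I|$. Write $\partial_u=\frac12(\pt-\partial_r)$ and $\partial_v=\frac12(\pt+\partial_r)$. The identities
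\[
s^2\pt=tS-x^iL_i,\qquad t\Big(\partial_i+\frac{x_i}r\pt\Big)=L_i+u\frac{x_i}r\pt
\]
give, in $\MM$,
\begin{equation}\label{eq:vf}
|\partial f|_k\lesssim u^{-1}|f|_{k+1},\qquad |\partial_vf|+\Big|\nabla f+\frac xr\pt f\Big|\lesssim v^{-1}|f|_1 .
\end{equation}
With $\slashed\Delta=\sum_{i<j}\Omega_{ij}^2$, we have
\begin{equation}\label{eq:uv}
4\partial_u\partial_v(rf)=r^{-1}\slashed\Delta f-r\Box f .
\end{equation}

We use the weights
\[
\ju=1+u,\quad \theta=\min(u,1),\quad h=\max(u,u^{-1}),\quad \ell_y=\ln(2+y),\quad \Lambda=1+\ln\frac vh .
\]
In $\MM$ we have $1\le h\le v$ and $\Lambda\lesssim\ell_v$. For $\gamma>0$ and $j\ge0$,
\begin{gather}
v^{-\gamma}\ell_v^j\lesssim h^{-\gamma}\ell_h^j\lesssim\ju^{-\gamma}\ell_u^j,\qquad \Lambda^j\lesssim(v/h)^\gamma,\notag\\
\frac1r\int_h^v\frac{\mathrm dy}{y}\lesssim\frac\Lambda v,\qquad \frac1r\int_h^v\frac{\ell_y^j}{y^{1+\gamma}}\dd y\lesssim\frac{\ell_h^j}{vh^\gamma}.\label{eq:int}
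\end{gather}
Indeed, \eqref{eq:int} is immediate if $r\ge v/4$. Otherwise $h\simeq v$, and the interval of integration has length at most $2r$. For $u\ge1$ we have $\phi_L\simeq\Lambda/v$, and so $v^{-1}\lesssim\phi_L\lesssim(uv)^{-1/2}$.

The wave zone is $\WW=\MM\cap\{v\ge2u\}$, where $r\simeq v$. A function \emph{vanishes at null infinity} if it tends to $0$ as $v\to\infty$, uniformly in $\omega$ and in $u$ in compact subsets of $(0,\infty)$.

\subsection{Elementary analytic estimates}
Let $f^\fr$ be the solution of the homogeneous wave equation with the same Cauchy data as $f$ on $\HH_1$. Then $f=f^\fr+\RR[-\Box f]$, where $\RR P$ is the retarded potential of $P\mathbf 1_\MM$. In Kirchhoff's integral put $y=\rho\omega$ and replace $\rho$ by $\sigma=t-|x-y|-\rho$. Since $|x-y|\,\partial_\rho\sigma=-(t-\sigma-x\cdot\omega)$, this gives
\begin{equation}\label{eq:ret}
\RR P(t,x)=\int_0^u\!\!\int_{\Sp}\frac{\rho^2\,(P\mathbf 1_\MM)(\sigma+\rho,\rho\omega)}{t-\sigma-x\cdot\omega}\dd\omega\dd\sigma,\qquad
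\rho=\frac{(u-\sigma)(v-\sigma)}{2(t-\sigma-x\cdot\omega)} .
\end{equation}
The point $(\sigma+\rho,\rho\omega)$ has null coordinates $u'=\sigma$ and $v'=\sigma+2\rho\in[u,v]$.

The next lemma uses comparison with spherically symmetric sources, as in John \cite{John}.

\begin{lemma}\label{lem:lin}
The following estimates hold in $\MM$.
\begin{enumerate}
\item If $|f|_1\le t^{-\kappa}$ on $\HH_1$ with $\kappa>1$, then $|f^\fr|\lesssim v^{-1}h^{1-\kappa}$.
\item If $|P|\le g(u)v^{-2-\gamma}\ell_v^j$ with $\gamma>0$, then $|\RR P|\lesssim v^{-1}h^{-\gamma}\ell_h^j\int_0^ug$. If $|P|\le g(u)v^{-2}$, then $|\RR P|\lesssim v^{-1}\Lambda\int_0^ug$.
\item Let $f\in C^2(\MM)$ satisfy $|\Box f|\le\ju^{-1-\beta}v^{-2-\gamma}\ell_v^j$ with $\beta,\gamma>0$. If $|f|+r|\partial f|$ vanishes at null infinity, then $|f|\lesssim\ju^{-\beta}v^{-1-\gamma}\ell_v^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
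(i) Assume $f=f^\fr$, and let $\bar f$ be its spherical mean. The function $2\partial_v(r\bar f)$ is constant on the cone $v=s$ and equals $f(s,0)$ at its tip. On $\HH_1$ it equals $\bar f+\frac rv(S+\frac{x^i}rL_i)\bar f$. Hence $|f(s,0)|$ is at most the mean of $|f|+|Sf|+|\nabla_{\HH_1}f|$ over the geodesic sphere of radius $\ln s$ about $(1,0)$ in the hyperbolic space $\HH_1$.

By Lorentz invariance the same bound holds at $(t,x)$, with the sphere centered at $(t,x)/s$. Moreover $|\nabla_{\HH_1}f|^2=\sum|L_if|^2-\sum_{i<j}|\Omega_{ij}f|^2\le|f|_1^2$. By the hyperbolic law of cosines, the time coordinate on this sphere is uniformly distributed over
\[
[A,B]=\big[\tfrac12(u+u^{-1}),\tfrac12(v+v^{-1})\big].
\]
The mean of $y^{-\kappa}$ over $[A,B]$ is $O(A^{1-\kappa}B^{-1})$, and $A\simeq h$, $B\simeq v$.

(ii) The kernel of $\RR$ is positive. For a spherically symmetric majorant $P$, \eqref{eq:uv} gives
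\[
\RR P=\frac1{4r}\int_h^v\int_{1/v'}^u\frac{v'-u'}2P(u',v')\dd u'\dd v' .
\]
Now use \eqref{eq:int}.

(iii) Let $m(t',\tau)$ be the mean of $f(t',\cdot)$ over the sphere of radius $\tau$ about $x$. Integrate the equation for $(\partial_{t'}-\partial_\tau)(\tau m)$ along $t'=t+\tau$. This quantity equals $-f(t,x)$ at $\tau=0$. It tends to $0$ as $\tau\to\infty$, because $u'\in[u,v]$ on the forward cone of $(t,x)$. Therefore
\[
f(t,x)=-\int_0^\infty\int_{\Sp}\tau\,\Box f(t+\tau,x+\tau\omega)\dd\omega\dd\tau .
\]
For a spherically symmetric majorant $P$ of $|\Box f|$ this yields
\[
|f|\le\frac1{4r}\int_u^v\int_v^\infty\frac{v'-u'}2P\dd v'\dd u'\lesssim v^{-\gamma}\ell_v^j\,\frac1r\int_u^v\langle u'\rangle^{-1-\beta}\dd u' .
\]
The last factor is $O(v^{-1}\ju^{-\beta})$, by the argument used for \eqref{eq:int}.
\end{proof}

We use the hyperboloidal energy with a weight in $u$, in the spirit of \cite{LR10}:
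\[
\mathcal E(s,f)=\int_{\HH_s}\theta^{-2}\big((s/t)^2|\pt f|^2+t^{-2}|Lf|^2\big)\dd x,\qquad E_f(s)=\sum_{|I|\le6}\mathcal E(s,Z^If)^{1/2}.
\]

\begin{lemma}\label{lem:energy}
If $f$ is smooth and vanishes for small $u$, then
\begin{gather}
\mathcal E(s,f)^{1/2}\le\mathcal E(1,f)^{1/2}+\int_1^s\|\theta^{-1}\Box f\|_{L^2(\HH_\tau)}\dd\tau,\label{eq:en}\\
|\partial f|_4+s^{-1}\sum_{|I|\le4}|LZ^If|\lesssim\theta\,t^{-1/2}s^{-1}E_f(s)\simeq v^{-1}h^{-1/2}E_f(s).\label{eq:KS}
\end{gather}
\end{lemma}

\begin{proof}
Use the multiplier $\theta^{-2}\pt f$. Compared with the unweighted energy identity, the only new term is $\frac12\partial_u(\theta^{-2})|\nabla f+\frac xr\pt f|^2\le0$, which has the favorable sign. This gives \eqref{eq:en}.

For \eqref{eq:KS} we use the inequality $\sup_{\HH_s}t^{3/2}|g|\lesssim\sum_{|K|\le2}\|L^Kg\|_{L^2(\HH_s)}$, see \cite[Lemma 7.6.1]{Hor}. Apply it to $\mu(s/t)\partial Z^If$ and to $\mu t^{-1}LZ^If$, where $\mu=1+t/s^2\simeq\theta^{-1}$. The weights cause no loss, since $Ls=0$ and $|L^Kt|\lesssim t$.
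\end{proof}

\subsection{Global existence and upper bounds}
For later use we allow complex data in this subsection.

\begin{proposition}\label{prop:ex}
If $\ep_0$ is small and $\ep=\|D\|_6\le2\ep_0$, there is a unique solution in $C^5(\MM)$. It depends continuously on $D$ in $C^1_{\mathrm{loc}}$, and it satisfies
\begin{gather}
|\partial\psi|_4+\ell_v^{-1}|\partial\phi|_4\lesssim\ep v^{-1}h^{-1/2},\label{eq:top}\\
|\phi|_4\lesssim\ep\theta^2v^{-1}\Lambda,\qquad |\psi|_4+|w|_4\lesssim\ep\theta^2v^{-1}\ju^{-1}\ell_u,\label{eq:b0}\\
|\partial\phi|_3\lesssim\ep\theta v^{-1}\ju^{-1}\Lambda,\qquad |\partial\psi|_3+|\partial w|_3\lesssim\ep\theta v^{-1}\ju^{-2}\ell_u.\label{eq:b1}
\end{gather}
Moreover, for $f\in\{\phi,w\}$,
\begin{equation}\label{eq:free}
|f|_k\lesssim\ep t^{k-8}\ \text{ on }\HH_1\ \ (k\le5),\qquad |(Z^If)^\fr|\lesssim\ep v^{-1}h^{|I|-6}\ \ (|I|\le4).
\end{equation}
\end{proposition}

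\begin{proof}
Assume first that $D\in C_c^\infty$. The local solution is then smooth and vanishes for small $u$. It continues as long as its first derivatives stay bounded.

\smallskip
\textbf{Step 1.} The data. We claim that, for $f\in\{\phi,\psi\}$ and $|I|=k\le7$,
\begin{equation}\label{eq:data}
\|t^{8-k}Z^If|_{\HH_1}\|_{H^{7-k}(\R^3)}\lesssim\ep .
\end{equation}
The fields $L_i,\Omega_{ij}$ commute with $S$. They act on the restriction to $\HH_1$ as $t\partial_i$ and $\Omega_{ij}$, so each costs one weight and one derivative. It therefore suffices to treat $S^kf$, by induction on $k$.

The cases $k=0,1$ are clear, since $S\phi=t^{-1}\phi_1+x\cdot\nabla\phi_0$ on $\HH_1$, and likewise for $\psi$. For $k\ge2$, apply $S^{k-2}$ to
\[
S^2f=-2Sf+\Big(\sum_iL_i^2-\sum_{i<j}\Omega_{ij}^2\Big)f-s^2\Box f .
\]
The linear terms contain fewer factors $S$. On $\HH_1$, each $\partial$ is $t$ times a combination of the $Z$, with coefficients bounded together with their derivatives. So, up to such coefficients, the nonlinear terms are $t^2Z^Jf\,Z^Kf'$ with $f,f'\in\{\phi,\psi\}$, $|J|,|K|<k$ and $|J|+|K|\le k$. Since $H^{7-|J|}\cdot H^{7-|K|}\subset H^{7-k}$ and $(8-k)+2\le16-|J|-|K|$, the claim follows.

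Sobolev embedding and Lemma \ref{lem:lin}(i) now give \eqref{eq:free}. Also $E_f(1)\lesssim\|t|f|_7\|_{L^2(\HH_1)}\lesssim\ep$.

\smallskip
\textbf{Step 2.} Global existence. In each quadratic term of order at most six, one factor carries at most three vector fields. By \eqref{eq:KS}, $(t/s)|\partial\psi|_3\lesssim s^{-1}E_\psi$. Substituting $\partial_i=t^{-1}(L_i-x_i\pt)$ gives
\[
|Q_0(f,g)|\lesssim(s/t)^2|\partial f||\partial g|+t^{-1}(|Lf||\partial g|+|\partial f||Lg|).
\]
For $f=\phi$, the right side of \eqref{eq:KS} is $O(s^{-3/2}E_\phi)$. Hence \eqref{eq:en} yields
\[
E_\phi(s)\lesssim\ep+\int_1^s\tau^{-1}E_\psi^2\dd\tau,\qquad E_\psi(s)\lesssim\ep+\int_1^s\tau^{-3/2}E_\phi^2\dd\tau .
\]
A continuity argument gives $E_\psi\lesssim\ep$ and $E_\phi\lesssim\ep(1+\ln s)$. So the solution is global and \eqref{eq:top} holds.

\smallskip
\textbf{Step 3.} Pointwise bounds. We repeatedly apply \eqref{eq:free} and Lemma \ref{lem:lin}(ii) to \eqref{eq:GF}. From $|G|_4\lesssim\ep^2v^{-2}h^{-1}$ we get $|\phi|_4\lesssim\ep v^{-1}\ell_v^2$. Thus $|F|_4\lesssim\ep^3v^{-3}\ell_v^2h^{-1}$, and for $u\ge1$,
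\[
|w|_4\lesssim\ep v^{-1}u^{-1}\ell_u^3,\qquad |\psi|_4\lesssim\ep v^{-1}u^{-1}\ell_u^4,\qquad |\partial\psi|_3\lesssim\ep v^{-1}u^{-2}\ell_u^4 .
\]
Together with \eqref{eq:top}, this gives
\[
|G|_4\lesssim|\partial\psi|_2|\partial\psi|_4\lesssim\ep^2v^{-2}g(u),\qquad g(u)=\min(u,u^{-2}),\qquad \int_0^ug\lesssim\theta^2 .
\]
The bound for $\phi$ in \eqref{eq:b0} follows. Then $|F|_4\lesssim\ep^3v^{-3}\ell_vg(u)$ gives the bound for $w$, and $v^{-1}\Lambda^2\lesssim h^{-1}$ gives the one for $\psi$. Finally, \eqref{eq:b1} follows from \eqref{eq:vf}.

\smallskip
\textbf{Step 4.} General data. Approximate $D$ in $\|\cdot\|_6$ by $C_c^\infty$ data. The fields $Z$ span the tangent space at each point of $\MM$. So the energy bounds control seven derivatives in $L^\infty_sL^2_{\mathrm{loc}}$, and a subsequence converges in $C^5_{\mathrm{loc}}$. The limit satisfies all the estimates. Uniqueness is the usual uniqueness in a domain of dependence. Compactness and uniqueness give the continuous dependence.
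\end{proof}

\section{Precise decay in the whole region}\label{s:asymp}

\subsection{Expansions at null infinity}

\begin{lemma}\label{lem:scri}
The limits \eqref{eq:limits} and $\Psi=\lim_{v\to\infty}r\psi$ exist, and $\partial_u\Psi=\NN$. They satisfy
\[
|\NN|\lesssim\ep\theta\ju^{-2}\ell_u,\qquad |a|\lesssim\ep^2\theta^3,\qquad |b|\lesssim\ep\ell_u^2,
\]
and $\cc_3$ is Lipschitz with constant $O(\ep^2)$. In $\WW$,
\begin{align}
r\pt\psi&=\NN+O(\ep v^{-1}\ell_v^2\ju^{-1}),\label{eq:news}\\
r\pt\phi&=\tfrac12\NN^2\ln v+O(\ep\ju^{-1}\ell_u^2),\label{eq:dtphi}\\
G&=r^{-2}\NN^2-r^{-3}\ln^2(2r)\,a\NN^3+O(\ep^2v^{-3}\ell_v\ju^{-2}),\label{eq:G}\\
F&=r^{-3}(a\ln(2r)+b)\NN^2+O(\ep^3v^{-4}\ell_v^3\ju^{-2}),\label{eq:F}\\
rw&=\Psi-a^2v^{-1}\ln v+O(\ep v^{-1}\ell_u^2).\label{eq:wscri}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1.} The limit $\NN$. By \eqref{eq:uv}, \eqref{eq:b0} and \eqref{eq:b1}, $|\partial_v\partial_u(rw)|\lesssim\ep v^{-2}\ell_v\ju^{-1}\ell_u$ in $\WW$. So $\partial_u(rw)$ has a limit $\NN$ as $v\to\infty$. Since $|\partial_v(rw)|\lesssim|w|_1$,
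\begin{equation}\label{eq:dtw}
r\pt w=\NN+O(\ep v^{-1}\ell_v\ju^{-1}\ell_u).
\end{equation}
Subtracting $r\phi\pt\phi$ gives \eqref{eq:news}. The bound for $\NN$, and the same bound for its Lipschitz constant in $\omega$, follow from \eqref{eq:b1}. This gives the claims on $a$ and $\cc_3$, and also
\begin{equation}\label{eq:G0}
r^2G=\NN^2+O(\ep^2v^{-1}\ell_v^2\ju^{-2}).
\end{equation}

\textbf{Step 2.} The field $\phi$. Insert \eqref{eq:G0} and $r^{-1}=2v^{-1}+O(uv^{-2})$ into \eqref{eq:uv}:
\begin{equation}\label{eq:phiuv}
\partial_u\partial_v(r\phi)=\tfrac12v^{-1}\NN^2+O(\ep v^{-2}\ell_v^2).
\end{equation}
Integrate in $v$ from $v_0=\max(2u,u^{-1})\simeq h$. At $v=v_0$ we have $\Lambda\lesssim1$, so both $\partial_u(r\phi)$ and $\NN^2\ln v_0$ are $O(\ep\ju^{-1})$. As $|\partial_v(r\phi)|\lesssim|\phi|_1$, we obtain \eqref{eq:dtphi}.

Next integrate \eqref{eq:phiuv} in $u$ from $\HH_1$, using \eqref{eq:free}. This gives $\partial_v(r\phi)=av^{-1}+O(\ep\ju v^{-2}\ell_v^2)$. Therefore $b$ exists, and
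\begin{equation}\label{eq:rphi}
r\phi=a\ln v+b+O(\ep\ju v^{-1}\ell_v^2).
\end{equation}
Evaluating at $v_0$ shows $|b|\lesssim\ep\ell_u^2$. Since $\ln v-\ln(2r)=O(u/v)$, we may replace $\ln v$ by $\ln(2r)$ in \eqref{eq:dtphi} and \eqref{eq:rphi}.

\smallskip
\textbf{Step 3.} The sources. Multiplying \eqref{eq:rphi} by \eqref{eq:G0} gives \eqref{eq:F}. By \eqref{eq:rphi}, $r\phi=a\ln(2r)+O(\ep\ell_u^2)$. With \eqref{eq:dtphi} and \eqref{eq:dtw}, this yields
\[
r\pt\psi-\NN=-\frac{a\NN^2\ln^2(2r)}{2r}+O(\ep v^{-1}\ell_v\ju^{-1}\ell_u^3).
\]
Insert this into the middle term of $r^2G=\NN^2+2\NN(r\pt\psi-\NN)+(r\pt\psi-\NN)^2$, and bound the last term by \eqref{eq:news}. This proves \eqref{eq:G}.

Finally, \eqref{eq:uv} and \eqref{eq:F} give
\[
\partial_u\partial_v(rw)=a\NN^2v^{-2}\ln v+O(\ep v^{-2}\ju^{-1}\ell_u),\qquad a\NN^2=\partial_u(a^2).
\]
Integrate in $u$ from $\HH_1$, and then in $v$ from infinity. This proves \eqref{eq:wscri} with $\Psi=\lim rw$. This limit equals $\lim r\psi$, because $r\phi^2\to0$. Both $rw$ and $\partial_u(rw)$ converge locally uniformly, so $\partial_u\Psi=\NN$.
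\end{proof}

\subsection{Proof of Theorem \ref{thm:asymp}}
Fix $(t,x)$ with $u\ge2$. Write $\RR=\RR_1+\RR_2$, where $\RR_1$ is the part $\sigma\le u/2$ of \eqref{eq:ret}. There $v'\ge u\ge2u'$, so $\RR_1$ involves only points of $\WW$.

Put $\xi=t-x\cdot\omega$. Under $\mathrm d\omega$ it is uniformly distributed over $[u,v]$. In particular,
\begin{equation}\label{eq:xi}
\int_{\Sp}\frac{2\dd\omega}{\xi}=\phi_L,\qquad 0\le\int_{\Sp}\ln^j\frac v\xi\dd\omega\le\int_0^1\ln^j\frac1y\dd y=j! .
\end{equation}

\begin{lemma}\label{lem:cone}
Let $|m(\sigma,\omega)|\le\langle\sigma\rangle^{-3}$ and $\bar m(\omega)=\int_0^\infty m\dd\sigma$. For integers $k\ge3$, $j\ge0$,
\begin{align*}
\RR_1[r^{-2}m]&=\int_{\Sp}\frac{\bar m}{\xi}\dd\omega+O(u^{-1}\phi_L),\\
\RR_1[r^{-k}\ln^j(2r)m]&=\int_{\Sp}\frac{\bar m}{\xi}\Big(\frac{2\xi}{uv}\Big)^{k-2}\ln^j\frac{uv}{\xi}\dd\omega+O\Big(\frac{\ln^ju}{u^{k-1}v}\Big).
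\end{align*}
\end{lemma}

\begin{proof}
The kernel in \eqref{eq:ret} is $K(\sigma)=\rho^{2-k}\ln^j(2\rho)/(\xi-\sigma)$. For $\sigma\le u/2$, the logarithmic derivatives of $u-\sigma$, $v-\sigma$ and $\xi-\sigma$ are $O(1/u)$. At $\sigma=0$ we have $2\rho=uv/\xi\ge2$. Hence $K(\sigma)=K(0)(1+O(\sigma/u))$.

The first moment of $|m|$ in $\sigma$ is bounded. The values of $\sigma$ missing from the integral are those with $\sigma>u/2$, and those whose point lies outside $\MM$. The latter satisfy $\sigma<1/v'\le1/u$. Both ranges contribute $O(1/u)$ to $\bar m$. So, with $y=uv/\xi$, the total error is bounded by a multiple of
\[
\frac1u\int_{\Sp}K(0)\dd\omega\simeq\frac1{ur}\int_u^vy^{1-k}\ln^jy\dd y .
\]
This includes the case $k=2$, $j=0$. Conclude by \eqref{eq:int}.
\end{proof}

By \eqref{eq:free}, $\phi^\fr$ and $w^\fr$ are $O(\ep v^{-1}u^{-6})$. By \eqref{eq:b0}, \eqref{eq:b1} and Lemma \ref{lem:lin}(ii),
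\[
|\RR_2G|\lesssim\ep^2u^{-3}\ln^2u\;\phi_L,\qquad |\RR_2F|\lesssim\ep^3u^{-4}v^{-1}\ln^3u .
\]
By the same lemma, the remainders in \eqref{eq:G} and \eqref{eq:F} contribute $O(\ep^2u^{-1}v^{-1}\ln u)$ to $\RR_1G$ and $O(\ep^3u^{-2}v^{-1}\ln^3u)$ to $\RR_1F$. Lemma \ref{lem:cone} applies to constant multiples of $\NN^2$, $a\NN^3$, $a\NN^2$ and $b\NN^2$. We obtain
\begin{align}
\phi&=\phi_\star-\frac2{uv}\int_{\Sp}\Big(\int_0^\infty a\NN^3\dd\sigma\Big)\ln^2\frac{uv}\xi\dd\omega+O\Big(\ep\frac{\ln u}u\phi_L\Big),\notag\\
w&=\frac2{uv}\Big(\int_{\Sp}\cc_3^2\ln\frac{uv}\xi\dd\omega+\mathfrak b\Big)+O\Big(\ep\frac{\ln^3u}{u^2v}\Big).\label{eq:w}
\end{align}
Write $\ln(uv/\xi)=\ln u+\ln(v/\xi)$ and use \eqref{eq:xi}. This proves \eqref{eq:phi} and the first bound in \eqref{eq:leading}. It follows that
\[
|\phi^2-\phi_\star^2|\lesssim\ep^2u^{-1}\ln^2u\,\phi_L^2\lesssim\ep^2u^{-2}v^{-1}\ln^2u,
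\]
which with \eqref{eq:w} gives \eqref{eq:psi}. Lastly, by \eqref{eq:xi},
\begin{equation}\label{eq:psiL}
\psi_\star=\frac{2\cc_2\ln u+O(\ep^2)}{uv},\qquad \psi_L=\frac{2\ln u}{uv}-\frac{\phi_L}v=\frac{2\ln u+O(1)}{uv}.
\end{equation}
This proves the second bound in \eqref{eq:leading}. \qed

\subsection{Regions I and II, and optimality}\label{ss:compare}
The spherical mean of $\phi_\star$ is $\cc_1\phi_L$, and $\phi_\star=\cc_1\phi_L+O(\ep^2r/t^2)$ for $r\le t/2$. Since $\cc_3$ is Lipschitz and $\xi\ge\frac t4|\omega-x/r|^2$, we also have $\phi_\star=\cc_3(x/r)\phi_L+O(\ep^2/v)$. In Region II, $v^{-1}\lesssim u^{-\delta}\phi_L$.

Hence \eqref{eq:leading} contains the asymptotics of $\phi$ and $\psi$ stated in \cite[Theorem 1.1]{DMMY}. The second bound in \eqref{eq:leading} also holds for $w$, because $\phi^2\lesssim\ep^2/(uv)$. The expansion of $w$ in Region II follows from \eqref{eq:wscri}, because $a^2=\cc_4+O(\ep^4u^{-3}\ln^2u)$.

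\begin{remark}
There are arbitrarily small data with $\mathfrak d\ne0$. Let $f\in C_c^\infty((1,2))$. Give $\phi$ zero data, and give $\psi$ the data of $\lambda(f(u)-f(v))/r$. Since $|\RR F|\lesssim|\lambda|^3v^{-1}$, we have $\Psi=\lambda f+O(\lambda^3)$. By \eqref{eq:b1}, $\NN/\lambda$ is locally Lipschitz in $u$, uniformly in $\lambda$. So $\NN/\lambda\to f'$ as $\lambda\to0$, and by dominated convergence
\[
\lambda^{-5}\mathfrak d\to J(f)=\frac12\int f'(u)^3\int_0^uf'(\sigma)^2\dd\sigma\dd u .
\]
If $f_2$ is supported to the right of $f_1\neq0$ and $\int(f_2')^3\ne0$, then
\[
J(f_1+f_2)-J(f_1)-J(f_2)=\frac12\int(f_1')^2\int(f_2')^3\ne0 .
\]
Thus $J$ does not vanish identically.
\end{remark}

\section{Proof of Theorem \ref{thm:class}}\label{s:class}

\subsection{The radiating case}
Let $\cc_1>0$, so that $\cc_2\ge\cc_1^2>0$. By \eqref{eq:leading},
\[
\Psi(u,\omega)=\cc_2u^{-1}\ln u+O(\ep u^{-1})\quad\text{for every }\omega .
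\]
Hence $\Psi(\cdot,\omega)$ is not constant. Therefore $\NN(\cdot,\omega)\not\equiv0$ and $\cc_3(\omega)>0$. By continuity $\min\cc_3>0$, and $\phi_\star\ge(\min\cc_3)\phi_L$. The limits in (i) now follow from \eqref{eq:leading} and \eqref{eq:psiL}.

\subsection{The non-radiating case}
Let $\cc_1=0$, so that $\NN=a=0$.

\begin{lemma}\label{lem:fast}
In $\MM$ we have
\begin{gather}
|\phi|_2\lesssim\ep v^{-1}h^{-3/2},\qquad |\partial\phi|_1\lesssim\ep v^{-1}\ju^{-5/2},\qquad |\partial\psi|_1\lesssim\ep^2v^{-2}\ju^{-4},\label{eq:f1}\\
|w|\lesssim\ep^5v^{-4}\ju^{-8},\qquad |\partial w|_1\lesssim\ep^5v^{-3}\ju^{-4}.\label{eq:f2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:dtw} and \eqref{eq:vf}, $r\partial w$ vanishes at null infinity. By \eqref{eq:top} and \eqref{eq:b0}, $|r\partial w|_4$ is bounded in $\WW$. For $u$ in a compact subset of $(0,\infty)$ and $v$ large, $|\cdot|_k$ is equivalent to the sum of the derivatives of order at most $k$ in the coordinates $(u,\ln v,\omega)$. By interpolation on unit boxes, $r|\partial w|_3$ vanishes at null infinity. So Lemma \ref{lem:lin}(iii) applies to $Z^Iw$ and to $\partial Z^Iw$ for $|I|\le2$.

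By \eqref{eq:b0} and \eqref{eq:b1}, $|\partial F|_2\lesssim u^{-1}|F|_3\lesssim\ep^3v^{-3}\ell_v\ju^{-4}$. Hence $|\partial w|_2\lesssim\ep^3v^{-2}\ell_v\ju^{-3}$. Since $\partial\psi=\partial w-\phi\partial\phi$, we get
\[
|\partial\psi|_2\lesssim\ep^2v^{-2}\ell_v^2\ju^{-1},\qquad |G|_2\lesssim\ep^4v^{-4}\ell_v^4\ju^{-2}.
\]
Lemma \ref{lem:lin}(ii), \eqref{eq:free} and \eqref{eq:vf} give the two bounds for $\phi$ in \eqref{eq:f1}. Now
\[
|\partial F|_1\lesssim u^{-1}|\phi|_2|G|_2\lesssim\ep^5v^{-5}\ell_v^4\ju^{-9/2},
\]
so $|\partial w|_1\lesssim\ep^5v^{-4}\ell_v^4\ju^{-7/2}$. This implies the bounds for $\partial w$ and $\partial\psi$. Finally $|F|\lesssim\ep^5v^{-5}\ju^{-9}$, which gives the bound for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}\textup{(ii)}]
\textbf{Step 1.} Asymptotics. By \eqref{eq:uv} and \eqref{eq:f1},
\[
|\partial_u\partial_v(r\phi)|\lesssim\ep v^{-2}\ju^{-3/2}\quad\text{in }\WW .
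\]
Integration in $u$ from $\HH_1$ gives $\partial_v(r\phi)=O(\ep v^{-2})$. Integration in $v$ from infinity then gives
\begin{equation}\label{eq:bb}
r\phi=b+O(\ep v^{-1}),\qquad r\pt\phi=\partial_ub+O(\ep v^{-1}\ju^{-1}).
\end{equation}
Here $|b|\lesssim\ep\ju^{-3/2}$ and $|\partial_ub|\lesssim\ep\ju^{-5/2}$ by \eqref{eq:f1}. Using \eqref{eq:f2}, we find in $\WW$
\[
r^2\pt\psi=-b\,\partial_ub+O(\ep^2v^{-1}\ju^{-5/2}),\qquad G=r^{-4}(b\,\partial_ub)^2+O(\ep^4v^{-5}\ju^{-6}).
\]
Apply Lemma \ref{lem:cone} with $k=4$, $j=0$ and $m=(b\,\partial_ub)^2$. The main term is
\[
\frac4{u^2v^2}\int_{\Sp}\bar m\,\xi\dd\omega=\frac{\mathfrak et-\mathfrak p\cdot x}{u^2v^2}.
\]
The error in that lemma, the contribution of the remainder, $\RR_2G$ and $\phi^\fr$ are all $O(\ep u^{-3}v^{-1})$. This proves the first estimate in \eqref{eq:nonrad}. The second follows from $\psi=w-\phi^2/2$ and \eqref{eq:f2}.

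\smallskip
\textbf{Step 2.} Non-vanishing. The function $\bar m$ is continuous and nonnegative. So $\mathfrak e>|\mathfrak p|$ unless $b\,\partial_ub\equiv0$. Suppose that $b\,\partial_ub\equiv0$. Since $b\to0$ as $u\to\infty$, we get $b\equiv0$. By \eqref{eq:bb} and \eqref{eq:vf}, Lemma \ref{lem:lin}(iii) now applies to $\phi$ as well.

Let $X=\sup_\MM v^2\ju^2|\pt\psi|$. Then $X\lesssim\ep^2$ by \eqref{eq:f1}, and Lemma \ref{lem:lin}(iii) gives $|\phi|\lesssim X^2v^{-3}\ju^{-3}$. By \eqref{eq:f1} and $|\pt^2\psi|\lesssim u^{-1}|\partial\psi|_1$,
\[
|\pt F|\le|\pt\psi|\big(|\pt\phi||\pt\psi|+2|\phi||\pt^2\psi|\big)\lesssim\ep^3Xv^{-5}\ju^{-4}.
\]
Hence $|\pt w|\lesssim\ep^3Xv^{-4}\ju^{-3}$. From $\pt\psi=\pt w-\phi\pt\phi$ we conclude
\[
X\lesssim\ep^3X+\ep X^2\lesssim\ep^3X .
\]
If $\ep_0$ is small, then $X=0$, so $G=F=0$. By Lemma \ref{lem:lin}(iii), $\phi=w=0$. This contradicts $D\ne0$.
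\end{proof}

At fixed $x$, case (i) gives $t\phi\to2\cc_1$ and $t^2\psi/\ln t\to2\cc_2$. Case (ii) gives $t^3\phi\to\mathfrak e$ and $t^6\psi\to-\mathfrak e^2/2$. This proves the last sentence of Theorem \ref{thm:class}.

\section{The exceptional data}\label{s:exc}

\subsection{Proof of Theorem \ref{thm:exc}(i)}
\textbf{Step 1.} Small amplitudes. Suppose that $\cc_1(\lambda D)=0$ along a sequence of real $\lambda\to0$, $\lambda\ne0$. We show that $D=0$. By \eqref{eq:f2}, the data of $w$,
\[
\lambda\psi_0+\tfrac12\lambda^2\phi_0^2\qquad\text{and}\qquad\lambda\psi_1+\lambda^2\phi_0\phi_1,
\]
are $O(|\lambda|^5)$ pointwise. Thus $\psi_0=\psi_1=\phi_0=0$, and the data of $w$ vanish exactly.

By \eqref{eq:GF}, $w\Box\phi-\phi\Box w=(\phi^2-w)G$. Integrate this over $\MM\cap\{t\le T\}$. There is no boundary term on $\HH_1$. The boundary term on $t=T$ is $O(T^3\cdot T^{-4})$ by Lemma \ref{lem:fast}. Letting $T\to\infty$ and using that lemma again,
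\begin{equation}\label{eq:green}
\int_\MM\phi^2(\pt\psi)^2\dd x\dd t=\int_\MM w\,(\pt\psi)^2\dd x\dd t=O(|\lambda|^9).
\end{equation}

Let $\varphi$ be the free wave with data $(0,\phi_1)$. Then $\phi/\lambda=\varphi+\lambda^{-1}\RR G\to\varphi$. The convergence holds in $C^1_{\mathrm{loc}}$, because $\phi/\lambda$ is bounded in $C^2_{\mathrm{loc}}$. By \eqref{eq:f2}, $\lambda^{-2}\pt\psi\to-\varphi\pt\varphi$.

Divide \eqref{eq:green} by $\lambda^6$ and apply Fatou's lemma. We get $\varphi^4(\pt\varphi)^2\equiv0$. So $\varphi^3$ is independent of $t$, and it vanishes on $\HH_1$. Hence $\varphi=0$ and $D=0$.

\smallskip
\textbf{Step 2.} Finiteness. Proposition \ref{prop:ex} and Step 1 of the proof of Lemma \ref{lem:scri} hold for complex data. The solution with data $\lambda D$ is holomorphic in $\lambda$ on the disc $\|\lambda D\|_6<2\ep_0$. For $D\in C_c^\infty$ this holds because its $\bar\lambda$-derivative solves the linearized system with zero data. The general case follows by approximation and Montel's theorem.

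By \eqref{eq:news}, $\NN$ is a limit of $r\pt\psi$ which is uniform in the data. By dominated convergence, $\cc_1(\lambda D)=\frac12\int_{\Sp}\int_0^\infty\NN^2\dd u\dd\omega$ is holomorphic in $\lambda$. By Step 1 it is not identically zero. So it has finitely many zeros in $\|\lambda D\|_6\le\ep_0$.

Density follows at once. The same uniform convergence shows that $\cc_1$ is continuous in $D$, which gives openness. \qed

\subsection{Proof of Theorem \ref{thm:exc}(ii)}
We build an approximate solution in compactified coordinates. We then correct it by solving backward from infinity, following the scheme of Lindblad and Schlue \cite{LS17}. Put $M=N+2$. Constants in this subsection may depend on $N$.

\smallskip
\textbf{Step 1.} A class of functions. On the cone $t\ge r$ let
\[
p=\frac1{1+v},\qquad q=\frac1{1+u},\qquad\text{so that}\quad r=\frac{q-p}{2pq},\quad \pt=-p^2\partial_p-q^2\partial_q .
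\]
Let $\cA_k$ be the set of functions $(pq)^kg(p,q)$ with $g\in C^\infty([0,1]^2)$ symmetric. Then $\cA_k\cA_l\subset\cA_{k+l}$ and $\pt\cA_k\subset\cA_k$.

By Whitney's theorem \cite{Wh}, a smooth even function of a variable is a smooth function of its square, also with parameters. So $g$ is a smooth function of $pq=((1+t)^2-r^2)^{-1}$ and $p+q=2(1+t)pq$. Hence the elements of $\cA_k$ are smooth in $(t,x)$, and all their derivatives are $O((1+t)^{-k})$.

For $P\in\cA_k$ with $k\ge3$, define
\[
\mathcal TP=\frac1{4r}\int_0^p\int_0^q\frac{(rP)(p',q')}{(p'q')^2}\dd q'\dd p' .
\]
By \eqref{eq:uv}, $-\Box\mathcal TP=P$. The substitution $(p',q')=(\alpha p,\beta q)$ shows that the double integral is $(pq)^{k-2}$ times a smooth antisymmetric function. Such a function is divisible by $q-p$. So $\mathcal T\cA_k\subset\cA_{k-1}$.

\smallskip
\textbf{Step 2.} The approximate solution. For $H\in C^\infty([0,1])$, let $\phi_H=(H(q)-H(p))/r\in\cA_1$. This is a free wave. Starting from $(\phi^0,w^0)=(\phi_H,0)$, define
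\[
G^n=\big(\pt(w^n-\tfrac12(\phi^n)^2)\big)^2,\qquad \phi^{n+1}=\phi_H+\mathcal TG^n,\qquad w^{n+1}=\mathcal T(\phi^nG^n).
\]
By induction, $\phi^n-\phi_H\in\cA_3$ and $w^n\in\cA_4$. Likewise, for $n\ge1$,
\[
\phi^n-\phi^{n-1}\in\cA_{2n+1},\qquad w^n-w^{n-1}\in\cA_{2n+2},\qquad G^n-G^{n-1}\in\cA_{2n+4}.
\]
Thus $(\tilde\phi,\tilde w)=(\phi^M,w^M)$ solves \eqref{eq:GF} up to errors in $\cA_{2M+4}$. Moreover $\tilde\psi=\tilde w-\frac12\tilde\phi^2$ belongs to $\cA_2$.

All these functions are polynomial expressions in $H$. The errors and $\tilde\phi-\phi_H$ contain only terms of degree at least $4$. The difference $\tilde w-\mathcal T(\phi_H^3(\pt\phi_H)^2)$ contains only terms of degree at least $8$.

\smallskip
\textbf{Step 3.} A moment problem. We choose $H$, with $H(0)=0$ and $H=0$ on $[\frac12,1]$, so that
\begin{equation}\label{eq:cond}
\partial_p^k(r\tilde\phi)(0,1)=0\quad(1\le k\le M),\qquad \partial_p^k(r\tilde w)(0,1)=0\quad(3\le k\le M).
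\end{equation}
Let $K=M-2$. Fix a nonzero $\chi\ge0$ in $C_c^\infty((0,1))$. Fix a smooth cutoff $\zeta$ which equals $1$ near $0$ and vanishes on $[\frac12,1]$. Put
\[
f(u)=\sum_{j=0}^K\mu_j\chi(u-2-j),\qquad H(q)=\lambda f(q^{-1}-1)+\lambda^4\zeta(q)\sum_{k=1}^M\alpha_kq^k,
\]
with $\mu_0=1$. The left sides of \eqref{eq:cond} are polynomials in $(\lambda,\mu,\alpha)$. The $k$-th one in the first group is
\[
k!\,\lambda^4\big(P_k(\mu)-\alpha_k\big)+O(\lambda^7)
\]
for some quartic polynomial $P_k$.

For the second group, take $p$ small. In the integral defining the $\lambda^5$ term of $r\tilde w$, the free wave equals $f(u)/r$. So the coefficient of $\lambda^5$ in $r\tilde w(p,1)$ is
\[
\frac14\int_v^\infty\!\!\int_0^\infty\frac{16f^3(f')^2(u)}{(v'-u)^4}\dd u\dd v'
=\frac43\,p^3\int_0^\infty\frac{f^3(f')^2(u)}{(1-(1+u)p)^3}\dd u .
\]
Hence, up to a positive factor, the expression with $k=i+3$ and $0\le i<K$ is
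\[
\lambda^5\sum_{j=0}^K\mu_j^5\,\pi_i(j)+O(\lambda^8),\qquad \pi_i(j)=\int\chi^3(\chi')^2(y)\,(y+3+j)^i\dd y .
\]
Here $\pi_i$ is a polynomial of degree exactly $i$.

Divide the two groups by $\lambda^4$ and $\lambda^5$. At $\lambda=0$ they are solved by
\[
\mu_j^5=(-1)^j\binom Kj,\qquad \alpha_k=P_k(\mu),
\]
because a $K$-th difference annihilates polynomials of degree less than $K$. The Jacobian in $(\mu_1,\dots,\mu_K,\alpha)$ is block triangular. Its diagonal blocks are an invertible diagonal matrix and $(5\mu_j^4\pi_i(j))$. The latter is invertible by the Vandermonde determinant. The implicit function theorem solves \eqref{eq:cond} for all small $\lambda>0$, with bounded $\mu$ and $\alpha$.

\smallskip
\textbf{Step 4.} Decay on $\HH_1$. Work on the rectangle $[0,\frac14]\times[\frac12,1]$. There $r\tilde\phi\in pC^\infty$ and $r\tilde w\in p^3C^\infty$. Suppose both lie in $p^kC^\infty$, with $1\le k\le M$. Then $\pt\tilde\psi\in p^{k+1}C^\infty$, and the approximate equations give
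\[
\partial_p\partial_q(r\tilde\phi),\ \partial_p\partial_q(r\tilde w)\in p^{2k-1}C^\infty\subset p^kC^\infty .
\]
So the coefficients of $p^k$ in $r\tilde\phi$ and $r\tilde w$ are independent of $q$. They vanish at $q=1$, by \eqref{eq:cond} or, for $\tilde w$ and $k\le2$, automatically.

By induction, $\tilde\phi,\tilde\psi\in p^{M+2}C^\infty$ on the rectangle. As $\HH_1=\{p+q=1\}$, any fixed space-time derivative of $\tilde\phi$ or $\tilde\psi$ is $O(\lambda t^{-M-2})$ on $\HH_1$.

\smallskip
\textbf{Step 5.} Correction. Write \eqref{eq:main} as $-\Box Y=B(\partial Y,\partial Y)$, with $B$ symmetric and bilinear. The pair $\tilde Y=(\tilde\phi,\tilde\psi)$ solves this system up to an error $e$. Any fixed derivative of $e$ is $O(\lambda^4t^{-2M-4})$, and any fixed derivative of $\tilde Y$ is $O(\lambda/t)$. In the truncated cone $\{r\le t,\ 1\le t\le T\}$, solve backward
\[
-\Box y=2B(\partial\tilde Y,\partial y)+B(\partial y,\partial y)-e,\qquad (y,\pt y)|_{t=T}=0 .
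\]
This cone is the domain of determinacy of its top slice.

Let $X(t)=\|\partial y(t)\|_{H^{N+3}(|x|<t)}$. The Sobolev constants of these balls are uniform for $t\ge1$. The energy estimate gives
\[
X(t)\lesssim\int_t^T\big(\lambda\tau^{-1}X+X^2+\lambda^4\tau^{-2M-2}\big)\dd\tau .
\]
For small $\lambda$, a continuity argument shows that $y$ exists on $[1,T]$, with $X(t)\lesssim\lambda^4t^{-2M-1}$ uniformly in $T$. Now use Sobolev embedding, the equation (for time derivatives), and integration from $t=T$ (for $y$ itself). We obtain $|\partial^{\le N+2}y|\lesssim\lambda^4t^{-2M}$.

Let $T\to\infty$ along a subsequence. We get a spherically symmetric solution $(\phi,\psi)=\tilde Y+y$ in $\MM$. By Step 4 and $M=N+2$, its data satisfy $\|D\|_N\lesssim\lambda$. By uniqueness it is the solution of Theorem \ref{thm:asymp}. Since $\tilde\psi\in\cA_2$, we have $r\pt\psi\to0$ at null infinity, so $\cc_1=0$. Since $r\phi\to H(q)\not\equiv0$, the solution is nonzero. \qed

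\section{Proof of Corollary \ref{cor:norms}}\label{s:norms}
On a slice of constant $t$ we have $\mathrm dx=4\pi r^2\dd u\dd\omega$. For $u\ge2$, \eqref{eq:leading} gives $r|\phi-\phi_\star|\lesssim\ep u^{-1}\ell_u^2\ln t$. For $0<u\le2$, we have $r|\phi|\lesssim\ep\ln t$ in $\MM$ and $r\phi_\star\lesssim\ep^2\ln(v/u)$. These bounds have norm $O(\ep\ln t)$ in $L^2(\mathrm du)$. Hence
\[
\|\phi(t)\|=\|\phi_\star(t)\|_{L^2(|x|<t)}+O(\ep\ln t).
\]
As $\phi_\star$ is homogeneous of degree $-1$, the first formula follows.

Next, on the whole slice,
\[
r\pt\phi=\tfrac12\NN^2\ln t+O(\ep\ju^{-1}\ell_u^2).
\]
In $\WW$ this is \eqref{eq:dtphi}. Elsewhere $u\simeq t$, and it follows from \eqref{eq:b1}. The remainder has norm $O(\ep)$ in $L^2(\mathrm du)$. The slice omits only the values $u>t$ and values $u=O(1/t)$, on which $\NN^2$ has $L^2$ norm $O(\ep^2t^{-1/2})$. Therefore $\|\pt\phi\|=\frac12\cc_5\ln t+O(\ep)$.

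By \eqref{eq:vf} and \eqref{eq:b0}, $\|\nabla\phi+\frac xr\pt\phi\|\lesssim\ep t^{-1/2}\ln t$. So $\|\partial\phi\|=\sqrt2\,\|\pt\phi\|+O(\ep)$, which is the second formula. \qed

\end{document}
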